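\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{Rigorous bounds and exact exponents for targeted attacks on planar random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the removal of all faces with more than $k$ edges from a planar trivalent random graph with $N$ nodes is studied analytically. It is proved that a giant cluster survives for $k\ge17$ and that none survives for $k\le13$. For $k\ge17$, the second largest cluster has size of order $N^{2/3}$ and the mean size of finite clusters is of order $N^{1/2}$. This mean size diverges in the whole robust phase, and not only at the threshold.
\end{abstract}

\maketitle

\section{Introduction}

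A network is robust to targeted attacks if it keeps a giant connected component when its most connected nodes are deleted \cite{AJB}. For random graphs with uncorrelated degrees, the threshold follows from the degree distribution \cite{CNSW,CEBH}. On a planar random graph the degrees are correlated and loops occur at all scales, so that these methods fail.

In this paper, we consider random $\Phi^{3}$ planar graphs with $N$ nodes, from which every face with more than $k$ edges is removed. Kownacki \cite{K} introduced this problem and simulated it up to $N=32000$. Treating $k$ as continuous, he estimated a threshold $k_c=15.8(2)$. He proposed the law $S\sim(k-k_c)^{-\gamma}$ for the mean size of finite clusters, and found exponents close to those of uniform percolation.

Uniform percolation on random planar graphs is now well understood. After the solution of Kazakov \cite{Kaz}, thresholds were derived by peeling \cite{Angel,AC,Richier}, and cluster laws and critical exponents by gasket decompositions \cite{BCM,Menard}. These works rely on the deleted sites being independent of the graph, whereas a targeted attack is a function of the graph. Moreover, the usual peeling by triangles is not Markovian in the ensemble considered here \cite{GM}. To our knowledge, the survival of a giant cluster had not been proved for any finite $k$.

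We prove that the graphs are robust for $k\ge17$ and fragmented for $k\le13$. For $k\ge17$ we also find the exact exponents of $S$ and of the density $s_2$ of the second largest cluster. In particular, $S$ is infinite at infinite size whenever the graphs are robust, so the above law cannot hold above the threshold.

Several ideas are borrowed. Robustness follows from a Peierls argument, in which a ring of triangles is cut out as in \cite{BCM}. Fragmentation follows from the drift of an exploration, a method due to Angel \cite{Angel,AC}. Exploring all around a vertex appears in \cite{Richier}, and the $h$-transform form of the transition probabilities in \cite{CLG}. The counting of baby universes is due to Jain and Mathur \cite{JM}, and the scale $N^{2/3}$ is familiar from the connectivity components of random maps \cite{BFSS,Stufler}.

The paper is arranged as follows: section \ref{sec:graphs} recalls the enumeration of the graphs; the attack is defined and the results are stated in section \ref{sec:attack}; they are derived from three lemmas in section \ref{sec:perc}; section \ref{sec:concl} concludes. The lemmas are proved in the appendices.

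\section{Random $\Phi^{3}$ planar graphs\label{sec:graphs}}

The smallest necks of the graphs of \cite{K} have length three. Accordingly, we take the 3-connected trivalent planar graphs with $N$ nodes, weighted by the inverse of their symmetry factor. We always work with the dual graph, a triangulation of the sphere without loops or multiple edges. It has $N=2n+2$ triangles and $n+3$ vertices. Choosing at random one of its $3N$ oriented edges gives a uniform rooted triangulation. The triangle on the left of this edge is the root triangle.

Averages are denoted $\langle\cdot\rangle$. The letters $c,C$ are positive constants, which may depend on $k$ and change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

The number of triangulations of a rooted $p$-gon with $m$ inner vertices, chords being allowed, is given by the formula of Brown \cite{Brown}. Its sum at $x=27/256$ is also known (see \cite{AS}, section 2.1):
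\[
Z_{p,m}=\frac{2\,(2p-3)!\,(4m+2p-5)!}{(p-1)!\,(p-3)!\,m!\,(3m+2p-3)!},\qquad
Z_p=\sum_m Z_{p,m}x^m=\frac{2\,(2p-4)!}{p!\,(p-2)!}\Big(\frac{16}{9}\Big)^{p-2}.
\]
A 2-gon stands for a single edge, with $Z_2=1$. Put $y=9/64$, so that $x/y=3/4$, and $z_p=Z_py^p/x\asymp p^{-5/2}$. Then
\begin{equation}
x^{p-1}Z_p=\Big(\frac34\Big)^p z_p,\qquad
F(s)=\sum_{p\ge2}z_ps^p=\frac12\Big[(1-s)^{3/2}-1+\frac32 s\Big].\label{F}
\end{equation}
With $L=4m+2p-3$, the formula of Brown can be rewritten
\[
Z_{p,m}x^my^p=\frac{27}{32}\,\frac{h(p)}{L(L-1)}\binom{L}{m}\Big(\frac14\Big)^m\Big(\frac34\Big)^{L-m},\qquad
h(p)=\frac{4^{-p}(2p-3)!}{(p-1)!\,(p-3)!}.
\]
The function $h$ is strictly increasing and $h(p)\asymp\sqrt p$. The binomial probability is at most $CL^{-1/2}$, and the local limit theorem applies to it when $p$ is fixed. Hence
\begin{equation}
Z_{p,m}x^my^p\le C\,h(p)\,(m+p)^{-5/2},\qquad
Z_{p,m}x^my^p\sim c_0\,h(p)\,m^{-5/2}\quad(m\to\infty),\label{asym}
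\end{equation}
where $c_0$ does not depend on $p$. In particular, the number of rooted triangulations of the sphere is $t_n=Z_{3,n}\asymp x^{-n}(n+1)^{-5/2}$.

The Boltzmann law on triangulations of the $p$-gon gives weight $x^m/Z_p$ to each of them. There are $2m+p-2$ triangles, so under this law
\begin{equation}
\Prob(j\text{ triangles})\le C\,p^3j^{-5/2}.\label{boltz}
\end{equation}

Finally, when $N\to\infty$, every ball around the root converges in law to the corresponding ball of an infinite triangulation \cite{AS}. This limit has finite degrees and one end. We denote its law by $\Prob_\infty$. Like the finite laws, it is invariant when the root is moved to an adjacent triangle.

\section{Targeted attack and robustness\label{sec:attack}}

\subsection{Definitions}

A vertex is \emph{high} if its degree exceeds the integer $k$, and \emph{low} otherwise. The attack removes every triangle having a high vertex. The remaining triangles, joined through common edges, form clusters $\Cl_1,\Cl_2,\ldots$, ordered by decreasing number of triangles. The observables of \cite{K} are
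\[
P=\frac{\langle|\Cl_1|\rangle}{N},\qquad s_2=\frac{\langle|\Cl_2|\rangle}{N},\qquad
S=\frac{\big\langle\sum_{i\ge2}|\Cl_i|^2\big\rangle}{\big\langle\sum_{i\ge2}|\Cl_i|\big\rangle}.
\]
Let $\Cl$ be the cluster of the root triangle and $\theta(k)=\Prob_\infty(|\Cl|=\infty)$. The density $P$ increases with $k$. We call $k_*$ the smallest $k$ such that $\liminf_{N}P>0$.

An edge is \emph{closed} if it has a high endpoint, and a cycle is closed if all its edges are. A cluster cannot cross a closed cycle. Conversely, a triangle with two non-closed edges is not removed. By planar duality, two distinct clusters are therefore separated by a closed cycle.

A \emph{ring} is a cyclic sequence of $m\ge4$ high vertices, two of which are at distance at most 2 if and only if they are consecutive. Each ring is bordered by two closed cycles, its \emph{rims}, described in appendix \ref{appA}. A \emph{barrier} is a rim or a closed cycle of length at most 6. A \emph{small side} is a side of a barrier containing at most $N/2$ triangles.

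\subsection{Method}

The first lemma shows that only barriers need to be counted (appendix \ref{appA}).

\begin{lemma}\label{L1}
Let $H$ be a finite set of high vertices. If two triangles are separated by a cycle all of whose edges have an endpoint in $H$, then they are separated by a barrier with the same property.
\end{lemma}

The second is the Peierls estimate (appendix \ref{appB}).

\begin{lemma}\label{L2}
For $k\ge17$, the mean number of small sides with exactly $j$ triangles is at most $CNj^{-5/2}$.
\end{lemma}

The third comes from an exploration of the high vertices (appendices \ref{appC} and \ref{appD}).

\begin{lemma}\label{L3}
For $k=13$, $\Prob_\infty$-almost surely a closed cycle separates the root triangle from infinity.
\end{lemma}

\subsection{Results}

\begin{theorem}\label{T1}
If $k\le13$, then $P\to0$ as $N\to\infty$. If $k\ge17$, then $P\to\theta(k)>0$. Thus $14\le k_*\le17$.
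\end{theorem}

\begin{theorem}\label{T2}
Let $k\ge17$. For large $N$ and $1\le s\le cN$,
\[
\Prob(|\Cl_2|\ge s)\asymp\min\big(1,Ns^{-3/2}\big).
\]
Moreover,
\[
s_2\asymp N^{-1/3},\qquad S\asymp N^{1/2}.
\]
The three lower bounds hold for every $k\ge k_*$.
\end{theorem}

\section{Non-uniform percolation\label{sec:perc}}

\subsection{Percolation threshold}

We prove theorem \ref{T1}. For every $K$,
\begin{equation}
P\le K/N+\Prob(|\Cl|>K).\label{Pup}
\end{equation}
The event $|\Cl|>K$ depends on a bounded ball, so its probability tends to $\Prob_\infty(|\Cl|>K)$. Letting $K\to\infty$ gives $\limsup P\le\theta(k)$. By lemma \ref{L3} and monotonicity, $\theta(k)=0$ for $k\le13$.

Now let $k\ge17$. By lemma \ref{L1}, of any two clusters one lies in a small side. So all clusters lie in small sides, with at most one exception $\Cl_*$. By lemma \ref{L2},
\begin{equation}
\Prob(\text{the root triangle is in a small side with more than $K$ triangles})\le C\sum_{j>K}j^{-3/2}\le CK^{-1/2}.\label{side}
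\end{equation}
If $|\Cl|>K$ and this event fails, then $\Cl=\Cl_*$. Hence $P\ge\Prob(|\Cl|>K)-CK^{-1/2}$. Together with (\ref{Pup}), this gives $P\to\theta(k)$.

It remains to see that $\theta(k)>0$. The event that the root lies in a barrier side with size in $(K,K']$ is local. Letting $N\to\infty$ and then $K'\to\infty$, we find that (\ref{side}) holds under $\Prob_\infty$, with ``finite side'' in place of ``small side''.

Suppose that $\theta(k)=0$. By invariance under moving the root, all clusters are then almost surely finite. Attack only the high vertices at distance greater than $r$ from the root triangle. This restores finitely many triangles, so the cluster of the root is still finite. It is thus surrounded by a cycle each of whose edges has an attacked endpoint. By lemma \ref{L1}, applied to the root and a distant triangle, this cycle can be taken to be a barrier. It lies at distance at least $r$ from the root. Since $r$ is arbitrary, the root is almost surely in arbitrarily large finite sides. This contradicts (\ref{side}).

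\subsection{Exponents of the robust phase\label{sub:exp}}

We prove theorem \ref{T2}, starting with the upper bounds. If $|\Cl_2|\ge s$, some small side has at least $s$ triangles. Lemma \ref{L2} gives $\Prob(|\Cl_2|\ge s)\le CNs^{-3/2}$ for all $s$, and so $\langle|\Cl_2|\rangle\le CN^{2/3}$. The squared sizes of the clusters lying in a side with $j$ triangles add up to at most $j^2$. Since $|\Cl_*|\le|\Cl_1|$,
\begin{equation}
\Big\langle\sum_{i\ge2}|\Cl_i|^2\Big\rangle\le\Big\langle\sum_{\Cl_i\ne\Cl_*}|\Cl_i|^2\Big\rangle\le CN\sum_{j\le N/2}j^{-1/2}\le CN^{3/2}.\label{num}
\end{equation}

The remaining bounds use minimum neck baby universes (minbus) \cite{JM}. A minbu is the side of a cycle of length 3 that does not contain the root triangle. Its size is its number of inner vertices. Replacing a minbu of size $i$ by a single triangle leaves a rooted triangulation $T'$ with a marked non-root triangle. This operation is reversible, so the mean number of minbus of size $i$ is
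\begin{equation}
\big(2(n-i)+1\big)\,t_{n-i}\,t_i/t_n.\label{minbu}
\end{equation}

Fix a triangulation $\Omega$ of the triangle as follows. Insert vertices in triangles until the three corners have degree greater than $k$. Then insert an octahedron in one triangle, and mark its central triangle, whose vertices have degree 4. The neck of any copy of $\Omega$ is closed, and its marked triangle survives the attack. By (\ref{minbu}), there are on average at least $cN$ minbus equal to $\Omega$. Their interiors are disjoint and each contains a cluster. So the denominator of $S$ is of order $N$, and (\ref{num}) gives $S\le CN^{1/2}$.

For the lower bounds, assume only that $k\ge k_*$. There is then $\delta>0$ such that a large random triangulation has, with probability at least $\delta$, a cluster containing a fraction at least $\delta$ of its triangles. Let $j\le n/8$ be larger than a suitable constant, and put $\mu=Nj^{-3/2}$. Call a minbu \emph{good} if:
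\begin{itemize}
\item its size is in $[j,2j]$;
\item it consists of $\Omega$ with a triangulation $T''$ glued in the marked triangle;
\item $T'$ and $T''$, attacked separately as triangulations of the sphere, each have a cluster containing a fraction at least $\delta$ of their triangles.
\end{itemize}
Given their sizes, $T'$ and $T''$ are chosen freely. The counting behind (\ref{minbu}) thus shows that the number $\mathcal N$ of good minbus satisfies $\langle\mathcal N\rangle\ge c\mu$. Also, the mean number of all minbus with size in $[j,2j]$ is at most $C\mu$.

Two minbus are nested or have disjoint interiors, because there are no multiple edges. The mean number of disjoint pairs with sizes in $[j,2j]$ is at most
\[
N^2\sum_{j\le i,i'\le2j}t_i\,t_{i'}\,t_{n-i-i'}/t_n\le C\mu^2 .
\]
A minbu of size $i\le2j$ is itself a uniform triangulation. By (\ref{minbu}), it contains on average at most $C\sum_{l\ge0}(l+1)^{-3/2}\le C$ minbus of size at least $j$. Therefore $\langle\mathcal N^2\rangle\le C(\mu+\mu^2)$, and
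\[
\Prob(\mathcal N>0)\ge\langle\mathcal N\rangle^2/\langle\mathcal N^2\rangle\ge c\min(1,\mu).
\]

Gluing changes the degrees of only three vertices of $T'$. Its large cluster thus loses at most $3k$ triangles and breaks into at most $9k$ pieces. The same holds for $T''$. So a good minbu yields a cluster of at least $cN$ triangles outside its neck and one of at least $cj$ triangles inside. They are distinct because the neck is closed, whence $|\Cl_2|\ge cj$.

This proves the lower bound on $\Prob(|\Cl_2|\ge s)$, bounded values of $s$ following by monotonicity. Taking $s$ of order $N^{2/3}$ gives $s_2\ge cN^{-1/3}$. Taking $s=cN$ gives $\langle|\Cl_2|^2\rangle\ge cN^{3/2}$, and so $S\ge cN^{1/2}$.

\subsection{Limits of the method}

Theorem \ref{T1} is consistent with the estimate $k_c=15.8(2)$, but it does not decide the cases $k=14,15,16$. Theorem \ref{T2} concerns a fixed $k$ in the robust phase. It does not contradict the finite size scaling forms used in \cite{K} near the threshold, and it does not determine $\beta$, $\gamma$ or $\nu$.

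\subsection{Comparing with uniform percolation}

Suppose that each triangle is instead kept independently with probability $q$, where $\sqrt{13}/4<q<1$. Two clusters are separated by a cycle each of whose edges borders a removed triangle. On a shortest such cycle, no removed triangle borders two edges, since its third edge would give a shortcut. We therefore call barrier a cycle in which every edge borders a removed triangle bordering no other edge of the cycle.

A given cycle of length $l$ is a barrier with probability at most $(1-q^2)^l$. Its weight in (\ref{pattern}) below is $x^lZ_l^2\le(16/3)^l$. As $\frac{16}{3}(1-q^2)<1$, lemma \ref{L2} holds again. The above proofs then apply, the neck of $\Omega$ being closed by requiring that its unmarked triangles be removed. So $s_2\asymp N^{-1/3}$ and $S\asymp N^{1/2}$ here too: targeted attacks and weak random failures share these exponents.

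\section{Conclusions\label{sec:concl}}

Planar $\Phi^3$ random graphs keep a giant cluster when the faces with more than 17 edges are removed, and lose it when those with more than 13 edges are removed. For $k\ge17$, the finite clusters have the statistics of baby universes. The attack closes some necks, and the giant cluster of the baby universe is then cut off. The largest of these pieces has about $N^{2/3}$ nodes. Rare pieces of size comparable to $N$ make $S$ grow as $N^{1/2}$.

An exponent $\gamma$ can therefore be attached to the infinite size limit of $S$ only from the fragmented side. The exact value of $k_*$, and the universality of the critical exponents conjectured in \cite{K}, remain open.

\appendix

\section{Structure of barriers\label{appA}}

Let $v_1,\ldots,v_m$ be a ring. The vertices $v_i$ and $v_{i+1}$ have at least one common neighbor $u$, even when they are adjacent. The paths $v_iuv_{i+1}$ form a graph $K_i$. Any other $v_j$ is at distance at least 3 from $v_i$ or from $v_{i+1}$, so $u$ is neither equal nor adjacent to it. Hence the graphs $K_i$ meet only at ring vertices.

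The union of the $K_j$ with $j\ne i$, deprived of $v_i$ and $v_{i+1}$, is connected. It thus lies in a single face of $K_i$. The complement of this face is the $i$-th \emph{junction}. It is either a single path $v_iuv_{i+1}$ or a row of quadrilaterals $v_iuv_{i+1}u'$, called \emph{cells}. The junctions form a necklace whose complement consists of two discs. The boundaries of these discs are the rims. Each is a closed cycle $v_1u_1v_2u_2\ldots v_mu_m$.

No common neighbor of $v_i$ and $v_{i+1}$ lies inside a cell, so there are two kinds of cells.
\begin{itemize}
\item If $v_iv_{i+1}$ is an edge, the two triangles bordering it form a \emph{special} cell. A junction has at most one.
\item In an \emph{ordinary} cell there are $a\ge1$ triangles at $v_i$ and $b\ge1$ triangles at $v_{i+1}$. The rest of the cell is a triangulated $(a+b)$-gon, reduced to an edge if $a=b=1$.
\end{itemize}
In each of the two discs, the triangles at $v_i$ form a nonempty fan, bounded by a path from $u_{i-1}$ to $u_i$. These $m$ paths meet only at their ends, since all common neighbors of ring vertices belong to junctions. They bound a triangulated polygon, which we call a \emph{main hole}.

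We now prove lemma \ref{L1}. We may take $H$ minimal for inclusion among the sets satisfying the hypothesis. The separating cycle has length at most $2|H|$, so it is a barrier if $|H|\le3$.

Let $|H|\ge4$. Fix a dual path between the two triangles, and call parity of a walk its number of crossings with this path, modulo 2. A cycle separates the triangles if and only if it is odd, and an odd closed walk contains an odd cycle. Form an auxiliary graph on $H$ by joining vertices at distance at most 2. All paths of length at most 2 between two such vertices have the same parity. Otherwise these two vertices alone would satisfy the hypothesis. Each auxiliary edge thus has a parity.

The separating cycle gives an odd auxiliary cycle. A shortest odd auxiliary cycle has no chord, and by minimality it passes through all of $H$. So $H$ is a ring, and its rims are odd.

\section{Counting barriers\label{appB}}

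A \emph{pattern} $R$ is a rooted planar map with a distinguished cycle, whose faces are triangles or polygonal holes. If it has $v$ vertices and holes of perimeters $p_1,p_2,\ldots$, its weight is $w(R)=x^v\prod_iZ_{p_i}$. Let $D$ bound both its number of triangles and $\sum_ip_i$. We claim that, for $j\le N/2$, the mean number of copies of $R$ having $j$ triangles on a prescribed side of the cycle is at most
\begin{equation}
C\,D^{11}\,w(R)\,Nj^{-5/2}.\label{pattern}
\end{equation}

Indeed, this mean is $3N$ times the probability that such a copy sits at the root. A triangulation with a copy at the root is determined by the fillings of the holes. Since $t_n\asymp x^{-n}N^{-5/2}$, the mean is at most $CN^{7/2}w(R)$ times the probability that independent Boltzmann fillings give $j$ and $N-j$ triangles to the two sides.

If a side has $j>2D$ triangles, one of its holes has at least $j/2D$, and the size of that hole is fixed by the others. By (\ref{boltz}), this has probability at most $C\sum_ip_i^3(2D/j)^{5/2}\le CD^{11/2}j^{-5/2}$. The last bound is trivial for $j\le2D$. The two sides are independent, which proves (\ref{pattern}).

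Cycles of length at most 6 give finitely many patterns. For a ring, let $R$ consist of all the triangles at $v_1,\ldots,v_m$, with one rim distinguished, and take $D=\sum_i\deg v_i$. Lemma \ref{L2} follows if $\sum_RD^{11}w(R)<\infty$. It suffices to treat $k=17$.

Let $p,p'$ be the perimeters of the main holes. A junction with $r$ cells has $r+1$ common neighbors, and $p+p'$ counts two common neighbors per junction. Including the $m$ ring vertices, we find that $R$ has $p+p'$ vertices, plus $a+b-1$ for each ordinary cell, plus one for each special cell. We have $x^pZ_p\le(3/4)^p$ by (\ref{F}), and $x=\frac13(3/4)^4$. A special cell contributes $a=b=2$ to the degrees of its two ring vertices. Hence
\[
w(R)\le\Big(\frac34\Big)^{D}\prod_{\text{ordinary}}z_{a+b}\prod_{\text{special}}\frac13 .
\]

Fix the junctions, and let $l$ be the number of triangles at $v_i$ in its two junctions. If $\deg v_i=d$, there are $(d-l-1)_+$ choices for its two nonempty fans. The sum over $d$ gives the factor
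\[
W(l)=\sum_{d\ge18}\Big(\frac34\Big)^d(d-l-1)_+ .
\]
For $l\le17$ we have $W(l)=4(3/4)^{18}(20-l)$, and for $l\ge17$ we have $W(l+1)=\frac34W(l)$. Take $s=15/16$. Then $W(l)s^{-l}$ is largest at $l=4$ and $l=5$, so
\[
W(l)\le\kappa\,s^l,\qquad\kappa=64\Big(\frac34\Big)^{18}\Big(\frac{16}{15}\Big)^4<0.468 .
\]
With this bound the junctions decouple, each cell receiving a factor $s^{a+b}$. As $\sqrt{1-s}=1/4$, the ordinary cells have total weight
\[
f=\sum_{a,b\ge1}z_{a+b}s^{a+b}=sF'(s)-F(s)=\frac12-\frac34(1-s)^{1/2}+\frac14(1-s)^{3/2}=\frac{81}{256}.
\]
The junctions therefore have total weight
\[
\mathcal J=\frac1{1-f}+\frac{s^4}{3(1-f)^2}=\frac{256}{175}+\frac{27}{49}<2.014 .
\]
The rings with $m$ vertices have total weight at most $(\kappa\mathcal J)^m$, and $\kappa\mathcal J<0.95$.

If $3/4$ is replaced by $3\zeta/4$ in $W$, then $\sup_lW(l)s^{-l}$ is continuous at $\zeta=1$. So $\sum_R\zeta^Dw(R)<\infty$ for some $\zeta>1$, which proves lemma \ref{L2}.

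\section{Exploring $\Phi^{3}$ graphs\label{appC}}

We reveal the infinite triangulation by growing a disc $\Delta$ from the root triangle. Its boundary is a cycle of length $p\ge3$ with no chord inside $\Delta$. Any triangulation of the $p$-gon can then be glued outside without creating a multiple edge. By (\ref{asym}), if $\Delta$ has $v$ vertices, it occurs at the root with probability
\begin{equation}
x^{v-3}\,y^{3-p}\,h(p)/h(3).\label{disc}
\end{equation}

A step consists in \emph{peeling} a boundary vertex $v$, chosen as a function of the past. We add to $\Delta$ all triangles at $v$ and all the finite regions they cut off. Among the edges from $v$ to boundary vertices, two consecutive ones enclose the infinite region. Their other endpoints are the \emph{left end} and the \emph{right end}. They lie $I+1$ places to the left and $J+1$ places to the right of $v$, with $I+J\le p-3$. These two edges cut off two \emph{pockets}, which are triangulations of an $(I+2)$-gon and of a $(J+2)$-gon.

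Between the two edges there are $A\ge1$ triangles at $v$, which bring $A-1$ new boundary vertices. The new perimeter is $p'=p+A-I-J-2$. Each pocket contains only one vertex of the new boundary, so there is again no chord inside $\Delta$.

Taking ratios in (\ref{disc}), the conditional probability of a step is
\begin{equation}
\Q(\text{step})\,h(p')/h(p),\label{step}
\end{equation}
with $h(2)=0$. Under $\Q$, the variable $A$ and the two pockets are independent, $\Q(A=a)=\frac14(3/4)^{a-1}$, and a given pocket with perimeter $i+2$ and $m$ inner vertices has probability $\frac34y^ix^m$. Thus $\Q(I=i)=4z_{i+2}$. By (\ref{F}), $\Q$ is a probability law, and
\[
\langle A\rangle_\Q=4,\qquad\langle I\rangle_\Q=1,\qquad
\Q(I\ge i)=\tfrac14,\ \tfrac18,\ \tfrac5{64},\ \tfrac7{128}\quad\text{for }i=1,2,3,4 .
\]
Also $\Q(I\ge i)\le Ci^{-3/2}$ and $\langle p'-p\rangle_\Q=0$.

By (\ref{step}), $1/h(p)$ is a positive supermartingale, so it converges. The perimeter cannot stay constant forever, and therefore $p\to\infty$ almost surely.

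Let $U$ and $V$ be the numbers of triangles at $v$ in the left and right pockets. Deleting $v$ from a pocket leaves a string of polygons. A polygon with $a$ edges opposite to $v$ and $i$ edges on the old boundary has weight $x^{a-1}y^iZ_{a+i}=(3/4)^az_{a+i}$. With $s=3t/4$,
\[
\sum_{a,i\ge1}z_{a+i}s^a=\frac{s/4-F(s)}{1-s}=\frac{1-\sqrt{1-s}}2,\qquad\text{so}\qquad
\langle t^V\rangle_\Q=\frac{3}{2\,(1+\sqrt{1-s})}.
\]
In terms of the Catalan numbers, this gives
\begin{equation}
\Q(V=m)=\frac34\,\mathrm{Cat}_m\Big(\frac3{16}\Big)^m,\qquad
\Q(U+V=m)=\frac9{16}\,\mathrm{Cat}_{m+1}\Big(\frac3{16}\Big)^m.\label{cat}
\end{equation}
Let $U'$ and $V'$ count the pocket triangles at the left end and at the right end. By reflection of the pocket, each has the law of $V$.

Put $X=A+U+V$, and define
\[
T_M=\Q(U+V\ge M),\qquad\tau_M=\Q(X\ge M),\qquad G_M=\langle A\,1_{X\ge M}\rangle_\Q .
\]
For $M\le1$ we have $\tau_M=1$ and $G_M=4$. Since $A$ is geometric,
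\[
\tau_{M+1}=\tfrac34\tau_M+\tfrac14T_M,\qquad G_{M+1}=\tfrac34G_M+\tau_{M+1}.
\]
These rational numbers are listed in table \ref{tab}. Note also that $\Q(V\ge m)=T_{m-1}/4$ for $m\ge1$, by (\ref{cat}).

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$M$ & $T_M$ & $\tau_M$ & $G_M$\\ \hline
1 & 0.43750 & 1 & 4\\
2 & 0.22656 & 0.85938 & 3.85938\\
3 & 0.12769 & 0.70117 & 3.59570\\
4 & 0.07578 & 0.55780 & 3.25458\\
5 & 0.04658 & 0.43729 & 2.87823\\
6 & 0.02937 & 0.33961 & 2.49828\\
7 & 0.01888 & 0.26205 & 2.13577\\
8 & 0.01233 & 0.20126 & 1.80309\\
9 & 0.00815 & 0.15403 & 1.50634\\
10 & 0.00545 & 0.11756 & 1.24732\\
11 & 0.00367 & 0.08953 & 1.02502
\end{tabular}
\caption{Values given by (\ref{cat}) and the two recursions, rounded to five decimals.\label{tab}}
\end{table}

\section{Growth of a closed cycle\label{appD}}

We prove lemma \ref{L3}, so that $k=13$. For a boundary vertex, let $e$ be its number of edges in the interior of $\Delta$. New boundary vertices have $e=1$. A step increases $e$ by $1+U'$ at the left end and by $1+V'$ at the right end. We first peel until the vertices of the root triangle have left the boundary, after which $e\ge1$ everywhere. A peeled vertex has degree $e+X+1$, so it is high if and only if $X\ge13-e$.

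\emph{Attempts.} The \emph{children} of a peeled vertex are the $A-1$ new vertices and the right end. Fix large constants $p_0$ and $K\ge13$. An attempt begins by peeling any vertex, and is abandoned if $A<K$. Otherwise this vertex is high, and its children are declared \emph{active} and \emph{strong}.

The active boundary vertices will always form an arc. We repeatedly peel its rightmost vertex, the \emph{tip}, with the following rules.
\begin{itemize}
\item If the tip is high, its children become active and strong.
\item If it is low and strong, its children become active and \emph{weak}, with ranks $1,\ldots,A$ from left to right.
\item If it is low and weak, its children stay inactive, and the left end becomes the tip.
\end{itemize}
The attempt stops when the left end is inactive (a \emph{failure}), when the right end is already active (a \emph{wrap}), or when $p<p_0$.

The tip is always an end of the previous step, so it has $e\ge2$. A vertex of rank $r$ has vertices of ranks $r-1,\ldots,1$ immediately to its left. The left neighbor of a vertex of rank 1 was a left end, so it has $e\ge2$.

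\emph{Drift.} Give the value 1 to a strong vertex and the value $\alpha_r$ to a weak vertex of rank $r$, where
\[
\alpha_1=0.18,\qquad\alpha_2=0.30,\qquad\alpha_3=0.37,\qquad\alpha_r=0.40\quad(r\ge4).
\]
Let $Y$ be the total value of the active arc, plus the bonus $g(e)=\frac35(G_{13-e}-G_{11})$ of its tip. The function $g$ is nondecreasing, with $g(2)=0$ and $g<2$.

For every step, define $\xi$ as the value of the activated children plus the new bonus, minus the value and the bonus of the tip, minus the values of the $I$ vertices to its left. Here an inactive vertex among these $I$ counts for 1. The new bonus is counted as $g(2+V')$ under the first two rules and as $g(2+U')$ under the third, except that it is counted as $g(3)$ when the tip is low of rank 1 and $I=0$. As long as the attempt continues, the increment of $Y$ is at least $\xi$. We show that, in every state,
\begin{equation}
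\langle\xi\rangle_\Q>0.005.\label{drift}
\end{equation}

Whether the tip is high is unchanged when the two pockets are exchanged. Apart from the exception at rank 1, the mean new bonus is therefore
\[
\bar g=\langle g(2+V)\rangle_\Q=\frac3{20}\sum_{m=1}^{10}T_{m-1}\,(G_{11-m}-G_{12-m})>0.0768 .
\]
Put $\Gamma=G_{11}+\bar g$, so that $\Gamma>1.101$.

Suppose that the tip is weak of rank $r$. The mean value of its children minus its bonus is $G_{11}+\frac25(G_{13-e}-G_{11})\ge G_{11}$. The mean value lost is at most
\[
\lambda_r=\alpha_r+1-\sum_{i=1}^{r-1}\Q(I\ge i)\,(1-\alpha_{r-i}).
\]
We find $\lambda_1=1.18$, $\lambda_2=1.095$, $\lambda_3=1.0925$, $\lambda_4<1.091$, and $\lambda_r<1.0954$ for $r\ge5$. For $r\ge2$, this gives $\langle\xi\rangle_\Q\ge\Gamma-\lambda_r>0.005$.

For $r=1$, the exception adds at least $g(3)(\frac34-\tau_{13-e})$. We have $g(3)<\frac25$ and $\tau_{13-e}-\tau_{11}\le G_{13-e}-G_{11}$, so the resulting bound is smallest at $e=2$. As $g(3)(\frac34-\tau_{11})>0.088$, we get $\langle\xi\rangle_\Q>1.101+0.088-1.18>0.005$.

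Suppose now that the tip is strong. The mean value lost is at most 2. The children are worth $A$ if the tip is high, and $\phi(A)=\alpha_1+\cdots+\alpha_A\le\frac25A$ if it is low. Compared with $e=2$, they gain at least $\frac35A$ on the event $13-e\le X<11$, which pays for $g(e)$. Since $\Q(A\ge r,\,X<11)=(3/4)^{r-1}(1-\tau_{12-r})$,
\[
\langle\phi(A)1_{X<11}\rangle_\Q=\frac25(4-G_{11})-\sum_{r=1}^3\Big(\frac25-\alpha_r\Big)\Big(\frac34\Big)^{r-1}(1-\tau_{12-r})>0.909 .
\]
So $\langle\xi\rangle_\Q>\Gamma+0.909-2>0.005$, and (\ref{drift}) is proved.

\emph{Survival.} We return to the true law (\ref{step}). The ratio $h(p')/h(p)$ is at most $C\sqrt A$, and tends to 1 as $p\to\infty$ for each fixed step. Moreover $|\xi|\le A+I+3$. Put $\epsilon=0.001$. By dominated convergence, we can choose $p_0$ so that, in every state with $p\ge p_0$, the mean of $\xi$ is at least $4\epsilon$ and the mean of $p'-p$ is at most $\epsilon$.

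Both variables have bounded conditional moments of order $5/4$. Let $\mathcal M_t$ be the martingale obtained by centering and summing either of them over the first $t$ steps of the attempt. The inequalities of Doob and of von Bahr and Esseen \cite{vBE} give
\[
\Prob_\infty\Big(\max_{t\le T}|\mathcal M_t|>a\Big)\le C\,T\,a^{-5/4}.
\]
Summing over dyadic $T$ has two consequences. First, $\mathcal M_t/t\to0$ almost surely. An endless attempt would then have $Y_t-p_t\to\infty$, which is impossible since $Y_t\le p_t+2$. So every attempt stops.

Second, an attempt that is not abandoned satisfies $Y_t\ge K/2+3\epsilon t$ until it stops, with probability tending to 1 as $K\to\infty$, uniformly in the past. A failure at time $t$ requires $I\ge Y_t-3$. On the previous event, its total probability is at most $C\sum_{t\ge0}(K/2+3\epsilon t-3)^{-3/2}$. We can thus fix $K$ so that an attempt that is not abandoned fails with probability at most $1/2$.

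\emph{Closing the cycle.} Consider a wrap, with tip $v$ and right end $b$. Given the past, a wrap depends only on $J$, and $h(p')$ increases with $A$. So $A\ge13$ with conditional probability at least $(3/4)^{12}$, and then $v$ is high. We next peel $b$, which is high with conditional probability at least $(3/4)^{12}$ for the same reason.

Suppose that both are high. Before the wrap, the edges from peeled vertices to their active children form a tree containing $v$ and $b$. A low vertex has no strong child, and a weak low vertex has no active child. So the tree path from $v$ to $b$ has no two consecutive low vertices. With the edge $vb$, it forms a closed cycle.

This cycle separates the root from infinity. Call \emph{gap} the open boundary arc running rightwards from the tip to the leftmost active vertex. The tree does not touch the gap. After the first step, the root triangle is joined to the gap by a curve in $\Delta$ avoiding the tree. This remains true until the attempt stops: new tree edges do not enter the interior of the old disc, and the boundary edge to the right of the right end belongs to both the old and the new gap. At the wrap, the whole gap borders the right pocket. The curve then extends to infinity, crossing the cycle exactly once, on the edge $vb$.

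We repeat attempts indefinitely. Given the past, each one ends with such a cycle or with $p<p_0$ with probability at least $c$. By the conditional Borel--Cantelli lemma, this happens infinitely often. Since $p\to\infty$, the case $p<p_0$ occurs only finitely often. This proves lemma \ref{L3}.

\begin{thebibliography}{99}
\bibitem{AJB} R. Albert, H. Jeong and A.-L. Barab\'asi, Nature \textbf{406}, 378 (2000).
\bibitem{CNSW} D. S. Callaway, M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. Lett. \textbf{85}, 5468 (2000).
\bibitem{CEBH} R. Cohen, K. Erez, D. ben-Avraham and S. Havlin, Phys. Rev. Lett. \textbf{86}, 3682 (2001).
\bibitem{K} J.-P. Kownacki, \emph{Robustness of planar random graphs to targeted attacks}, arXiv:0805.4285.
\bibitem{Kaz} V. A. Kazakov, Mod. Phys. Lett. A \textbf{4}, 1691 (1989).
\bibitem{Angel} O. Angel, Geom. Funct. Anal. \textbf{13}, 935 (2003).
\bibitem{AC} O. Angel and N. Curien, \emph{Percolations on random maps I: half-plane models}, arXiv:1301.5311.
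\bibitem{Richier} L. Richier, \emph{Universal aspects of critical percolation on random half-planar maps}, Electron. J. Probab. \textbf{20} (2015).
\bibitem{BCM} O. Bernardi, N. Curien and G. Miermont, \emph{A Boltzmann approach to percolation on random triangulations}, arXiv:1705.04064.
\bibitem{Menard} L. M\'enard, \emph{Percolation probability and critical exponents for site percolation on the UIPT}, arXiv:2201.11920.
\bibitem{GM} E. Gwynne and J. Miller, \emph{Convergence of percolation on uniform quadrangulations with boundary to SLE$_6$ on $\sqrt{8/3}$-Liouville quantum gravity}, arXiv:1701.05175.
\bibitem{CLG} N. Curien and J.-F. Le Gall, \emph{Scaling limits for the peeling process on random maps}, arXiv:1412.5509.
\bibitem{JM} S. Jain and S. D. Mathur, Phys. Lett. B \textbf{286}, 239 (1992).
\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer and M. Soria, Random Struct. Algorithms \textbf{19}, 194 (2001).
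\bibitem{Stufler} B. Stufler, \emph{The uniform infinite cubic planar graph}, arXiv:2202.00592.
\bibitem{Brown} W. G. Brown, Proc. London Math. Soc. \textbf{14}, 746 (1964).
\bibitem{AS} O. Angel and O. Schramm, Commun. Math. Phys. \textbf{241}, 191 (2003), arXiv:math/0207153.
\bibitem{vBE} B. von Bahr and C.-G. Esseen, Ann. Math. Statist. \textbf{36}, 299 (1965).
\end{thebibliography}

\end{document}
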